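# Attaching Boundary Planes to Arbitrary Open 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be any connected open 3-manifold, and prescribe countably many planes together with the ends of $U$ at which they are to be attached. A 3-manifold $M$ with interior $U$ and this boundary is constructed which is totally acylindrical, strongly aplanar, or eventually $\mathbf P^2$-irreducible whenever any manifold with the same data is. In each case the exact condition on the data is determined. In particular, every irreducible $U$ with countably many ends is the interior of a strongly aplanar, totally acylindrical manifold bounded by planes. For every uncountable space of ends this statement is false.

If $U$ has finitely many ends and each receives a plane, then the mapping class group of $M$ is the compactly supported mapping class group of $U$. For $U=\mathbf R^3$ it is trivial. There are continuum many such $M$, and the results apply simultaneously to every non-empty subcollection of the boundary planes.

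## Introduction

Let $U$ be a connected open 3-manifold with space of ends $\varepsilon(U)$. An **attachment** to $U$ is a 3-manifold $M$ whose interior is identified with $U$ and whose boundary is a non-empty disjoint union of planes $E_i$, $i\in I$. The set $I$ is necessarily countable. Each $E_i$ converges to an end $f(i)$. We call $f:I\to\varepsilon(U)$ the **type** of $M$ and the ends in its image **marked**. For $\emptyset\ne J\subseteq I$, let $M_J$ be obtained from $M$ by deleting the planes $E_i$ with $i\notin J$.

The type does not determine the attachment. Examples of Fox and Artin [4] and of Scott and Tucker [16] show that an attachment to $\mathbf R^3$ need not even be **almost compact**, that is, the complement of a closed subset of the boundary in a compact manifold.

Myers [12] showed that this freedom can be used to destroy surfaces. A proper plane in $M$ is **trivial** if it cuts off a copy of $\mathbf R^2\times[0,\infty)$. One calls $M$ **aplanar** if each proper plane is trivial or $\partial$-parallel. A **partial plane** is a non-compact simply connected surface with non-empty boundary, and an aplanar $M$ is **strongly aplanar** if each proper surface whose components are partial planes lies in a collar on $\partial M$. It is **totally acylindrical** if it contains no proper incompressible $S^1\times\mathbf R$. It is **anannular at infinity** if each compact set lies in a compact set $L$ such that all proper incompressible annuli in $M-L$ are $\partial$-parallel. It is **eventually $\mathbf P^2$-irreducible** if some compact set has $\mathbf P^2$-irreducible complement.

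Theorems 6.1, 6.5 and 6.8 of [12] assume that $I$ is finite and $f$ is onto, so that $U$ has finitely many ends. They give uncountably many attachments of type $f$ which are totally acylindrical, anannular at infinity, eventually $\mathbf P^2$-irreducible, eventually end-irreducible and not almost compact, and which are strongly aplanar if $U$ is irreducible. Their self-homeomorphisms preserve each plane and the orientation. These properties pass to $M_J$ as long as $f|J$ is onto. Myers went on to apply this work to end sums and covering spaces [13, 14]. Systems of rays, whose exteriors are attachments, are studied in [2, 3], and open 3-manifolds whose homeomorphisms fix every end are constructed in [5]. We know of no earlier result which removes the finiteness assumptions of [12].

Here $U$, $I$ and $f$ are arbitrary, and so is $J$. In this generality the conclusions of [12] cannot all hold, since a plane or cylinder which converges to unmarked ends survives in every attachment. We show that for irreducible $U$ this is the only obstruction to strong aplanarity and total acylindricality. In fact, for irreducible $U$, our $M_J$ has any given property on Myers's list as soon as some attachment of type $f|J$ has it, and we say exactly when this happens (Theorems 6.2 and 6.3). Consequently, all irreducible $U$ with a given space of ends have strongly aplanar, totally acylindrical attachments if and only if that space is countable (Theorem 6.4).

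The same results hold for reducible $U$, with two exceptions which we leave undecided: anannularity at infinity when a non-isolated end is marked, and eventual end-irreducibility when $J$ is infinite.

The conclusion about homeomorphisms is strengthened even for a single plane attached to $\mathbf R^3$. Every self-homeomorphism of $M_J$ is isotopic to one which is the identity near each isolated marked end. If $U$ has finitely many ends, all marked, then the mapping class group of $M_J$ is isomorphic to the compactly supported mapping class group of $U$. So the only mapping classes are those represented by homeomorphisms which extend to every attachment.

The method differs from that of [12], which uses exhaustions with anannular layers. We make each ray run along graphs which fill infinitely many surfaces surrounding its end, and we place a rigid tangle at each vertex. Placing tangles at the vertices of a 4-valent graph goes back to Myers [11]. The analysis of punctured spheres is in the manner of Menasco [9], and the uniqueness of the tangles is in the manner of Bonahon and Siebenmann [1]. The idea of identifying a plane by a sequence of labels comes from [12, Theorem 6.8]. The labels there are knot spaces, along whose boundaries one can twist, whereas tangles admit no such twists.

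Section 1 fixes terminology. Section 2 introduces stacks and walled systems of rays. Sections 3 and 4 treat planes, cylinders and partial planes in the exterior of a walled system, and Section 5 treats its homeomorphisms. Section 6 constructs walled systems and proves the main theorems. The tangles are supplied in an appendix.

## 1. Preliminaries

Manifolds and maps are PL, and isotopies are ambient. No manifold is assumed orientable. We write $\partial$ and $\operatorname{int}$ for manifold boundary and interior, and $\operatorname{Fr}$, $\operatorname{Int}$ and $\operatorname{Cl}$ for topological frontier, interior and closure. A map is **end-proper** if preimages of compact sets are compact. A submanifold is **proper** if it is end-proper and meets the boundary exactly in its own boundary. The loop theorem and the prime decomposition theorem [6] are used without comment.

A **neighborhood** of an end is a connected 3-dimensional submanifold which is closed as a subset, has non-empty compact frontier, and contains the end. An unbounded closed set, or an end-proper map, **converges** to $e$ if all but a bounded part of it lies in each neighborhood of $e$. The ends of an attachment are identified with those of its interior.

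A 3-manifold $W$ is **end-irreducible** if for each compact $K$ there is a compact $L$ such that loops in $W-L$ which are null-homotopic in $W$ are null-homotopic in $W-K$. It is **eventually end-irreducible** if the closure of the complement of some compact submanifold is end-irreducible.

A **ray system** in $U$ is a non-empty, locally finite family of disjoint end-proper rays $\rho_i$. Choose disjoint, locally finite regular neighborhoods $N_i$. The **exterior** is $M=U-\bigcup\operatorname{Int}N_i$, and $E_i=\operatorname{Fr}N_i$. A **tail** of a ray is a subray.

**Lemma 1.1.**

1. *The exterior $M$ of a ray system is an attachment, and $M\subseteq U$ is a homotopy equivalence. Every attachment is such an exterior. A homeomorphism of exteriors extends to a homeomorphism of $U$ carrying one system to the other.*
2. *The exterior of any system of tails of the $\rho_i$ is homeomorphic to $M$, and the exterior of $\{\rho_i\}_{i\in J}$ is homeomorphic to $M_J$. These identifications respect ends and indices and are supported near the affected $N_i$.*
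3. *Let $K$ be a closed subset of the exterior of $\{\rho_i\}_{i\in J}$ meeting each omitted $N_i$ in a compact set. Then its embedding in $M_J$ extends to an identification with $M$ of the exterior of $\{\rho_i\}_{i\in J}$ together with suitable tails of the omitted rays.*

*Proof.* Give a slightly larger neighborhood of $\rho_i$ coordinates $\mathbf R^2\times[-1,\infty)$ in which $N_i=\mathbf R^2\times[0,\infty)$ and $\rho_i=\{0\}\times[1,\infty)$. Stretching $[-1,0)$ onto $[-1,\infty)$ has the effect of forgetting $\rho_i$. Stretching $[-1,0]$ onto $[-1,T]$ has the effect of replacing it by a tail. For large $T$ the two stretches can be made to agree over a given compact set. This gives (2), (3) and the first assertion of (1).

Adding $\partial M\times[0,\infty)$ to an attachment $M$ gives a copy of $U$ in which $M$ is an exterior. Finally, a homeomorphism of $\mathbf R^2$ is isotopic to a linear one, so it extends over $(N_i,\rho_i)$. ∎

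The next lemma is the usual uniqueness argument for prime decompositions, with attention paid to the boundary. Let $X$ be a compact 3-manifold and $\partial_0X$ a non-spherical boundary component. For a finite system $\mathcal S$ of disjoint spheres, let $X(\mathcal S)$ be the component containing $\partial_0X$ of $X$ split along $\mathcal S$, with its boundary spheres capped off.

**Lemma 1.2.** *If $X(\mathcal S)$ and $X(\mathcal S')$ are irreducible, then they are homeomorphic by a map which is the identity on $\partial_0X$.*

*Proof.* Surger $\mathcal S'$ along an innermost disk of $\mathcal S$, retaining both new spheres. By irreducibility this changes the relevant component only by adding punctures or cutting off punctured balls. So $X(\mathcal S')$ is unchanged rel $\partial_0X$, and we may assume that the systems are disjoint. Then both manifolds are homeomorphic rel $\partial_0X$ to $X(\mathcal S\cup\mathcal S')$. ∎

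In the presence of a graph or 1-manifold, spheres and disks are assumed to miss its vertices and to cross its edges transversely. The crossing points are **punctures**. A sphere is **trivial** if it bounds a ball which misses the graph or meets it in one unknotted subarc of an edge.

**Lemma 1.3.** *Let $S$ be a sphere with at most three punctures, and surger it along a disk with at most one puncture. If those of the two resulting spheres which have at most three punctures are trivial, then $S$ is trivial.*

*Proof.* If one of them had four punctures, then the other would have exactly one and could not be trivial. So both are trivial. Their balls are adjacent or nested. In either case $S$ lies in a ball containing at most one arc, which is unknotted, and the result follows. ∎

A simple closed curve on a sphere with four punctures is **large** if it has two punctures on each side, and **small** otherwise. Such a sphere is called incompressible if its intersection with the exterior is.

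**Lemma 1.4.** *There are infinitely many pairwise non-homeomorphic 2-string tangles $(B,t)$ with the following properties. Here $Q$ is the exterior of $t$ in the ball $B$, and $S=Q\cap\partial B$.*

1. *The double cover of $B$ branched over $t$ is the exterior of a hyperbolic knot, and every self-homeomorphism of $(B,t)$ preserves orientation.*
2. *Every sphere in $B$ with at most three punctures is trivial. No large curve on $\partial B$ bounds a disk in $B$ with at most one puncture.*
3. *Every proper unpunctured annulus or twice punctured disk with large boundary, and every incompressible sphere with four punctures, is parallel into $\partial B$ across a product which meets $t$ in product arcs.*
4. *Every self-homeomorphism of $(Q,S)$ which preserves each component of $\partial S$ is isotopic to the identity as a map of pairs.*

This is proved in the appendix. We fix such a family and call its members **labels**.

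## 2. Stacks and Walled Systems

Let $\Sigma$ be a closed connected surface. Triangulate it, and divide each triangle into three quadrilaterals by joining its barycenter to the midpoints of its sides. Divide one quadrilateral into two triangles by the diagonal through the barycenter. The graph $G$ dual to this cell structure is a **net**, and the closures of the components of $\Sigma-G$ are its **faces**. There can be as many faces as we wish.

The 1-skeleton of the cell structure is bipartite until the diagonal is added. It has no loops, no multiple edges, and no 3-cycles except the two triangles. This gives the following.

**(N1)** $G$ is connected and has no loops. Two vertices have valence three and the rest have valence four. The faces are embedded disks, and two faces share at most one edge.

**(N2)** A simple closed curve which crosses $G$ at least once and at most three times bounds a disk meeting $G$ either in a subarc of an edge or in a tripod about a trivalent vertex.

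A **chamber** is a boundary connected sum $(\Sigma\times[0,1])\,\natural\,D$. Here $\Sigma$ is closed and connected with $\chi(\Sigma)<0$, the **core** $D$ is a connected 3-manifold, and the sum joins $\Sigma\times\{1\}$ to a compact component of $\partial D$. The core may be a ball, and it may be non-compact. The two boundary components of the chamber which meet $\Sigma\times[0,1]$ are its **sides**. A **vertical arc** is an arc $\{x\}\times[0,1]$ missing the summing disk. The exterior of a non-empty family of vertical arcs is $(\Sigma^\circ\times[0,1])\,\natural\,D$, where $\Sigma^\circ$ is $\Sigma$ with some open disks removed.

Let $Y$ be obtained by gluing finitely many chambers side to side in a row, the first and last being products. The surfaces along which they are glued are the **walls**. Suppose the following data are given, for some $k\ge1$.

* Each chamber contains $k$ disjoint vertical arcs, colored $1,\dots,k$.
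* Each wall has a net and a color, and every color occurs.
* At a wall of color $c$, the two adjacent arcs of color $c$ end at the two trivalent vertices of the net. The two adjacent arcs of any other color meet at an interior point of a face, which is then called **pierced**. No face is pierced twice, and no face at a trivalent vertex is pierced.

Let $\Gamma$ be the union of the nets and the vertical arcs. Its vertices, by which we mean the vertices of the nets, have valence four in $\Gamma$, and it has no loops. Each net has an Euler path joining its trivalent vertices, so the part of $\Gamma$ of each color is traced out by a single path. Choose a small ball $B_v$ about each vertex $v$. Replace $\Gamma\cap B_v$ by a label whose strings join the four boundary points in the same way as that path. This turns $\Gamma$ into a union $\rho$ of $k$ disjoint arcs.

We call $(Y,\rho)$ a **stack**. Let $X$ be the exterior of $\rho$, and put $Q_v=X\cap B_v$ and $S_v=X\cap\partial B_v$. The two unglued sides meet $X$ in its **bottom** $F_-$ and its **top** $F_+$. The component of $\partial X$ containing them is $\partial_0X$. Gluing the top of one stack to the bottom of another, matching colors, gives a stack.

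**Lemma 2.1.** *If the cores are irreducible, then every sphere $S$ in $Y$ having at most three punctures by $\Gamma$ is trivial with respect to $\Gamma$.*

*Proof.* We induct on the number of circles in which $S$ meets the walls.

If there are none, then $S$ bounds a ball in a chamber. So it has no punctures, or two on the same vertical arc. In the second case the group of the knot cut off by $S$ injects into $\pi_1(\Sigma^\circ)*\pi_1(D)$. It is freely indecomposable and contains a meridian, so it is conjugate into the free group $\pi_1(\Sigma^\circ)$. Hence the knot is trivial.

If some circle lies in a face, surger $S$ along an innermost disk in that face and apply Lemma 1.3.

Otherwise each circle crosses a net, and by (N2) it does so at least twice. Thus there is exactly one circle. It bounds a disk $d$ in its wall as in (N2), and it divides $S$ into disks $S_-$ and $S_+$ in the adjacent chambers. Each sphere $S_\pm\cup d$ bounds a ball in its chamber, so it meets each vertical arc of that chamber in an even number of points.

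If $d$ contained a tripod, then the interiors of $S_\pm$ would be unpunctured, and the vertical arc ending at the trivalent vertex would violate this condition. So $d$ meets the net in a subarc of an edge. At least one of $S_\pm$ has unpunctured interior, so $d$ is not pierced. Therefore neither has an interior puncture. The two balls miss the vertical arcs, and their union shows that $S$ is trivial. ∎

From now on punctures refer to $\rho$.

**Lemma 2.2.** *If the cores are irreducible, then every sphere in $Y$ with at most three punctures is trivial, and each $S_v$ is $\pi_1$-injective in $X$. In particular $X$ is irreducible.*

*Proof.* We claim that no large curve on a sphere $\partial B_v$ bounds a disk $d$ with at most one puncture whose interior misses all the $\partial B_w$. If $d\subseteq B_v$, this is Lemma 1.4(2). Otherwise $d$ and half of $\partial B_v$ form a sphere meeting $\Gamma$ in at most three points, two of which lie on different edges. This contradicts Lemma 2.1.

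Let $S$ have at most three punctures, and induct on the number of circles of $S\cap\bigcup\partial B_v$. If there are none, apply Lemma 1.4(2) or Lemma 2.1. If one is small on its $\partial B_v$, surger along an innermost disk with at most one puncture and apply Lemma 1.3. They cannot all be large, since some innermost disk on $S$ has at most one puncture.

In particular no sphere has exactly one puncture. Together with the claim this shows that $\bigcup S_v$ is incompressible. ∎

Thus meridians have infinite order in $\pi_1(X)$. Also, the ball bounded by a trivial sphere contains no incompressible sphere with four punctures, because its intersection with $X$ has cyclic fundamental group.

**Lemma 2.3.** *If the cores are irreducible, then $\partial_0X$ is incompressible in $X$.*

*Proof.* Put $H=\operatorname{Cl}(X-\bigcup Q_v)$. First consider a disk in $H$ with boundary in $F_\pm$. It meets the walls in circles lying in faces. Since meridians are non-trivial, these bound unpunctured disks in the faces and can be removed by exchanging disks. We obtain a disk in a product chamber. Hence $F_\pm$ is incompressible in $H$.

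Now suppose that $d$ is a compressing disk for $\partial_0X$. Choose it so that $\partial d$ meets $\bigcup\partial S_v$ minimally and, by Lemma 2.2, so that $d\cap\bigcup S_v$ contains no circles. The curves $\partial S_v$ divide $\partial_0X$ into annuli about strings of labels, annuli about edges joining distinct vertices, and copies of $F_\pm$ with collars added. By the first paragraph and the non-triviality of meridians, $d$ must meet some $S_v$.

Let $d_0$ be an outermost halfdisk, with boundary $\alpha\cup\beta$. Here $\alpha\subseteq S_v$, and by minimality $\beta$ is an essential arc in one of the pieces $R$ just listed. If $R$ surrounded a string of $B_v$, then the frontier of a neighborhood of $d_0$ and that string would contradict Lemma 1.4(2). Nor can $R$ surround an edge, since both ends of $\beta$ lie on $S_v$. So $R$ is a copy of $F_\pm$, the vertex $v$ is trivalent in its net, and both ends of $\alpha$ lie on the circle about the vertical edge at $v$.

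Suppose $\alpha$ separates two of the other three punctures of $\partial B_v$. These are joined by the corner $\phi\cap\partial B_v$ of an unpierced face $\phi$, and $\alpha$ crosses this corner an odd number of times. The boundaries of the proper disks $d_0$ and $\phi\cap H$ in $H$ meet nowhere else. This is impossible, since the intersection of these disks is a compact 1-manifold.

Hence $\alpha$ cuts off a disk from $S_v$. Its union with $d_0$ can be pushed to a disk in $H$ with boundary in $R$. By the first paragraph $\beta$ is inessential in $R$, a contradiction. ∎

**Lemma 2.4.** *In any stack the surfaces $S_v$, $\partial_0X$ and $F_\pm$, and the cores, are $\pi_1$-injective in $X$. If the cores are $\mathbf P^2$-irreducible, then so is $X$.*

*Proof.* A null-homotopy is compact, so in treating the surfaces we may replace the cores by compact submanifolds. Replace each core by its prime summand containing the boundary component used in the sum. The exterior $\widehat X$ of the new stack is a connected summand of $X$, so $\pi_1(\widehat X)$ is a free factor of $\pi_1(X)$. Now apply Lemmas 2.2 and 2.3 to $\widehat X$.

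It follows that the faces meet $\operatorname{Cl}(X-\bigcup Q_v)$ in $\pi_1$-injective disks and annuli. Splitting $X$ along the $S_v$ and then along these surfaces leaves the $Q_v$ and the exteriors of the vertical arcs in the chambers. So these exteriors, and hence the cores, are $\pi_1$-injective.

A two-sided projective plane meets the splitting surfaces in null-homotopic circles. Exchanging disks gives a two-sided projective plane in some $B_v$ or in a chamber. With Lemma 2.2 this proves the last assertion. ∎

A ray system is **walled** if each marked end $e$ has a basis of neighborhoods $U_1\supseteq U_2\supseteq\cdots$, with disjoint connected frontiers, such that the following hold.

**(W1)** Each ray converging to $e$ meets each $\operatorname{Fr}U_n$ at most once, crossing it transversely. The other rays miss $\operatorname{Fr}U_n$.

**(W2)** Each non-empty set of rays crossing $\operatorname{Fr}U_n$ forms a stack in $\operatorname{Cl}(U_n-U_{n+1})$. The walls and labels belonging to a ray do not depend on the set chosen. Rays converging to other ends meet this stack only in the interiors of its cores.

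**(W3)** The cores are irreducible if $U$ is irreducible. They are handlebodies, possibly non-orientable, if $e$ is isolated.

We also require that no label be used twice in the whole system. Non-empty subsystems of a walled system are walled. So are systems of tails, which we always take to begin off the surfaces $\operatorname{Fr}U_n$. Removing the neighborhoods of rays converging to other ends only replaces each core by one with homeomorphic interior, and we do this tacitly. Call $e$ **clean** if $U$ is irreducible or $e$ is isolated.

*Through the end of Section 5, $M$ is the exterior of a walled system.*

Consider any identification of $M$ with the exterior of a system of tails, respecting ends and indices. If some tail crosses $\operatorname{Fr}U_n$, then the surface $F\subseteq M$ corresponding to $\operatorname{Fr}U_n$ is a **cut** at $e$, and $V(F)$ is the part of $M$ corresponding to $U_n$. A cut meets finitely many planes, all converging to $e$, each in one circle. A surface isotopic to a cut is a cut, and the $V(F)$ form a basis of neighborhoods of $e$.

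**Lemma 2.5.** *Let $F$ be a cut at $e$.*

1. *Delete from $V(F)$ the planes at $e$ which miss $F$. What remains is a union $X_1\cup X_2\cup\cdots$ of stack exteriors, glued top to bottom along cuts of $M$. The $X_k$, and hence $F$, the $\partial_0X_k$ and the $S_v$ in these stacks, are $\pi_1$-injective in $V(F)$.*
2. *If $e$ is clean, then $V(F)$ is irreducible and every proper incompressible annulus in $V(F)-F$ is $\partial$-parallel.*
3. *Let $\mathcal A$ be a finite set of planes at $e$ including those which meet $F$. Let $\Omega$ be a compact set meeting no other plane at $e$. Then there is a cut $F'\subseteq\operatorname{Int}V(F)$ meeting exactly the planes of $\mathcal A$, with $V(F')\cap\Omega=\emptyset$. The region between $F$ and $F'$ is a stack exterior. Its bottom is $F$, and its top is the union of $F'$ and one disk in each plane of $\mathcal A$ which misses $F$.*

*Proof.* Part (1) follows from Lemmas 1.1 and 2.4. The boundary circles of an annulus as in (2) are essential, so they are meridians of rays crossing $F$. Thus (2) follows from Lemma 2.2.

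For (3), forget the rays at $e$ not in $\mathcal A$ and take $\operatorname{Fr}U_n$ for large $n$. By Lemma 1.1(3) this gives a cut. The rays of $\mathcal A$ which miss $F$ meet the intermediate region in initial segments. Removing neighborhoods of these segments only indents its top. ∎

**Lemma 2.6.** *$M$ is not almost compact. If every marked end is clean, then $M$ is anannular at infinity.*

*Proof.* In an almost compact manifold each component of the complement of a compact polyhedron has finitely generated fundamental group. In Lemma 2.5(1), the bottom of $X_k$ has free fundamental group, while $\pi_1(X_k)$ contains the closed surface group $\pi_1(\partial_0X_k)$. So the subgroups $\pi_1(X_1\cup\dots\cup X_k)$ increase strictly, and $\pi_1(V(F))$ is not finitely generated.

Let $K$ be compact. At each end of a plane meeting $K$ choose a cut $F$, so that the finitely many $V(F)$ are disjoint from each other and from $K$. Let $L$ be the union of $K$, these cuts, and the disks in $\partial M$ bounded by their boundary circles. A component of $M-L$ either is some $V(F)-F$ or has only entire planes in its boundary. In the first case apply Lemma 2.5(2). In the second there are no proper incompressible annuli. ∎

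## 3. Aplanarity and Total Acylindricality

For manifolds with nice exhaustions the corresponding results are in [12, Section 3], where they are attributed to Winters.

**Theorem 3.1.** *Every end-proper map $g:S^1\times[0,\infty)\to M$ converging to a marked end is null-homotopic.*

*Proof.* By Lemma 1.1(1) it suffices to find a null-homotopy in $U$. Forget all rays but one converging to the given end. For suitable $a<b$, the annulus $A=S^1\times[a,b]$ maps into a stack exterior, with its boundary circles on opposite sides of a wall $\Sigma$ and away from the balls $B_v$ of that wall.

Make $g$ transverse to the $S_v$, $v\in\Sigma$. If some circle in the preimage is essential in $A$, we are done, since its image lies in a ball. Otherwise, by Lemma 2.4, we can redefine $g$ on disks so that $g(A)$ misses these balls. Then $g^{-1}(\Sigma)$ contains an essential circle of $A$, and its image lies in a face. ∎

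**Lemma 3.2.** *Let $A\subseteq\operatorname{int}M$ be an end-proper copy of $S^1\times[0,\infty)$ converging to a clean marked end $e$. Then $A$ agrees outside a compact set with a trivial or $\partial$-parallel proper plane.*

*Proof.* Let $F$ be a cut at $e$. We first find a surface $d\subseteq V(F)$ meeting $A$ in one essential circle $c$, beyond which $A$ lies in $V(F)$. It will be either a disk bounded by $c$ or an annulus joining $c$ to a meridian on a plane which meets $F$.

Use the stacks of Lemma 2.5(1). Let $A'$ be a terminal half-cylinder of $A$ in $\operatorname{Int}V(F)$. Let $\Sigma$ be a wall which, together with its balls $B_v$, lies beyond $A-A'$. Minimize the intersection of $A$ with these spheres $\partial B_v$ under compactly supported isotopies in $\operatorname{Int}V(F)$ fixing $A-A'$.

Suppose there is a small circle. An innermost one bounds a disk in $\partial B_v$ with at most one puncture. If it also bounded a disk in $A'$, the two disks would bound a ball missing the rays, by Lemma 2.2. The rest of $A$ is connected and unbounded, so it would miss this ball, and we could reduce the intersection. Hence the circle is essential in $A$, and we have found $d$.

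If all circles are large, then they are essential in $A$, and each $A\cap B_v$ consists of annuli. By Lemma 1.4(3) and minimality there are none. Then $A$ meets $\Sigma$ in circles lying in faces, and it must meet $\Sigma$. Minimize this intersection, keeping $A$ off the balls. The argument for small circles again gives $d$. Finally, undo the isotopy.

Now choose cuts $F_k$ converging to $e$ and such surfaces $d_k\subseteq V(F_k)$, with circles $c_k$. Arrange that $V(F_1)$ misses $\partial A$, and that $V(F_{k+1})\subseteq V(F_k)$ misses $d_k$ and the part of $A$ up to $c_k$. Passing to a subsequence, assume that all $d_k$ are disks or all are annuli. Let $R_k$ be the union of $d_k$, $d_{k+1}$ and the annulus of $A$ between $c_k$ and $c_{k+1}$. It is a sphere or an incompressible annulus in $V(F_k)$. By Lemma 2.5(2) it cuts off a ball or a parallelism $T_k\subseteq V(F_k)$.

The complement of $R_k$ in $A\cup\bigcup d_j$ has two components. One leaves $V(F_k)$ and the other is unbounded, so both miss $T_k$. Hence the $T_k$ form a locally finite chain with $T_k\cap T_{k+1}=d_{k+1}$. If they are balls, their union is a halfspace. Otherwise their union is a product joining a terminal part of $A$ to the complement of a disk in a boundary plane, and adding a collar on that disk gives a collar on the plane. ∎

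**Theorem 3.3.** *If $U$ is irreducible, then every proper plane in $M$ converging to a marked end is trivial or $\partial$-parallel.*

*Proof.* By Lemma 3.2 the plane has the form $A\cup d$, where $A\cup d'$ is a trivial or $\partial$-parallel plane and $d$, $d'$ are disks with the same boundary. Since $M$ is irreducible, finitely many pushes across balls make their interiors disjoint and then carry $d$ to $d'$. None of these balls contains the unbounded set $A$, so the two planes are isotopic. ∎

## 4. Strong Aplanarity

In this section $U$ is irreducible, and $\mathcal P$ is a proper surface in $M$ whose components are partial planes. We move the cuts rather than $\mathcal P$, so that no infinite sequence of isotopies is needed.

**Lemma 4.1.** *For every cut $F$ there is a cut $F'\subseteq\operatorname{Int}V(F)$ at the same end such that $\mathcal P\cap F'$ consists of arcs which are $\partial$-parallel in $F'$.*

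*Proof.* Only finitely many components of $\mathcal P$ meet $F$. Choose a finite union $R$ of disks in distinct boundary planes, transverse to $\partial\mathcal P$, such that $\partial F\subseteq\operatorname{int}R$, each of these components meets $R$, and each disk of $R$ meets $F$ or one of these components. In each component $P$ of $\mathcal P$ which meets $R$, choose a compact connected polyhedron $\Delta_P$ containing $P\cap(F\cup R)$ and meeting $\partial M$ only in $R$. Then
$$\Omega=F\cup R\cup\bigcup\Delta_P$$
is compact and connected.

Apply Lemma 2.5(3), with $\mathcal A$ the set of planes at the given end which meet $R$. We obtain a cut $F'$ and an intermediate region $X'$. Each circle of $\partial F'$ surrounds a disk of $R$. By an isotopy in $V(F)$ fixing $\Omega$, move $\partial F'$ so close to $\partial R$ that every arc of $\partial\mathcal P$ inside these circles meets $R$.

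Suppose $\mathcal P\cap F'$ contains a circle, and let $d\subseteq\operatorname{int}\mathcal P$ be an innermost disk. Each $\Delta_P$ is connected, meets $\partial\mathcal P$ and misses $F'$, so $d$ misses $\Omega$. Thus $d$ lies in $V(F')$ or in $X'$. In the first case, by Lemma 2.5, it is parallel into $F'$ across a ball in $V(F')$. In the second it is parallel across a ball in $X'$ to a disk $d'$ in the top of $X'$. The frontier of this ball in $M$ lies in $d\cup F'$, and the ball misses $F$. So it misses the connected set $\Omega$, and therefore $d'\subseteq F'$. In both cases an isotopy fixing $\Omega\cup\partial M$ reduces the number of circles. We may thus assume there are none.

Let $\alpha$ be an arc of $P\cap F'$, where $P$ is a component of $\mathcal P$. Split $P$ along $F'$. The piece adjacent to $\alpha$ outside $V(F')$ contains a boundary arc inside $\partial F'$. So it meets $R$ and contains $\Delta_P$. Thus this piece is the same for every $\alpha$. Since $P$ is simply connected, the piece $P'\subseteq V(F')$ adjacent to $\alpha$ meets $F'$ only in $\alpha$.

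Let $X_1$ be the first stack exterior given by Lemma 2.5(1) for $F'$. Let $c$ be the circle of $P'\cap\partial_0X_1$ containing $\alpha$. It is null-homotopic in $P'$, so it bounds a disk in $\partial_0X_1$. That disk contains no component of $\partial F'$, and its boundary crosses $\partial F'$ exactly twice. Hence it meets $F'$ in a halfdisk, across which $\alpha$ is $\partial$-parallel. ∎

**Theorem 4.2.** *$\mathcal P$ lies in a collar on $\partial M$.*

*Proof.* For each marked end choose a nested sequence of disjoint cuts as in Lemma 4.1 converging to it. Enumerate the marked ends, and take an exhaustion $\{K_j\}$ of $M$. Discard finitely many cuts at the $j$th end so that the rest miss $K_j$ and all cuts at earlier ends. The union $\mathcal F$ of the remaining cuts is a proper surface. Its boundary divides each plane into a disk and a sequence of annuli. Choose a collar $\Lambda$ on $\partial\mathcal F$ in $\mathcal F$ whose interior in $\mathcal F$ contains $\mathcal P\cap\mathcal F$.

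Split $M$ along $\mathcal F$. The resulting manifold $M^*$ is irreducible, since each cut meets $\partial M$. Call the union of one of the above disks or annuli with the adjacent copies of components of $\Lambda$ a **trough**. The troughs are disjoint compact disks and annuli in $\partial M^*$.

Let $Z$ be a component of $\mathcal P$ split along $\mathcal F$. It is simply connected and has non-empty boundary. Each boundary component lies in a trough and so is a circle. Hence $Z$ is a disk. The curve $\partial Z$ is inessential in its trough, because an annular trough is $\pi_1$-injective in $V(F)$, where $F$ is the earlier of its two cuts, and $Z\subseteq V(F)$. So $Z$ is parallel into its trough across a ball in $M^*$.

These balls are nested or disjoint, and only finitely many belong to each trough. The maximal ones are disjoint and have locally finite frontiers, so they form a locally finite family. The union of a trough with its maximal balls collapses to the trough. Take small disjoint regular neighborhoods of these unions, locally finite in $M$ and matching along $\mathcal F$. As in [12, Theorem 4.3], they are products over the disks and annuli of $\partial M$ and fit together into a collar containing $\mathcal P$. ∎

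## 5. Homeomorphisms

Let $(Y,\rho)$ be a stack. A ball $B'\subseteq\operatorname{int}Y$ is **essential** if $(B',B'\cap\rho)$ is homeomorphic to a label and $S'=X\cap\partial B'$ is incompressible in $X$.

**Lemma 5.1.**

1. *If the cores are irreducible, then any finite family of disjoint essential balls is carried to a family of the $B_v$ by an isotopy of $(Y,\rho)$ fixed on $\partial Y$.*
2. *In any stack, an essential ball is homeomorphic as a tangle to some $B_v$, preserving orientation if $Y$ is oriented.*

*Proof.* (1) Minimize the intersection of the boundaries of the given balls with $\bigcup\partial B_v$. No large curve on a sphere of either family bounds a disk with at most one puncture whose interior misses that sphere. For no punctures this is incompressibility, and one puncture would give a sphere with three punctures, contrary to Lemma 2.2.

If some circle of intersection is small on either sphere, then an innermost such circle is therefore small on both. Its two disks form a trivial sphere, across whose ball we can reduce the intersection. So all circles are large on both spheres. The pieces inside the $B_v$ are then annuli and twice punctured disks, and Lemma 1.4(3) shows that there are none.

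If one of the given balls $B'$ contains or is contained in some $B_v$, then their boundaries are parallel by Lemma 1.4(3). So it suffices to show that $B'$ cannot miss all the $B_v$. Suppose it does. By the preceding innermost disk argument, with Lemma 2.1, we can remove all circles of $\partial B'$ lying in faces.

Suppose that $\partial B'$ still meets a wall. Then a string $t_1$ of $B'$ lies in an edge of a net. Let $\phi$ be an adjacent face and $\phi_0$ the component of $\phi\cap B'$ containing $t_1$. This is a disk. It meets $\rho$ in $t_1$ alone, or in both strings, or in $t_1$ and one interior point. Its preimage in the double branched cover of $B'$ is a connected proper surface of Euler characteristic $1$ or $0$. The boundary circles of this surface cover arcs joining distinct punctures, so they are essential. By Lemma 1.4(1) the surface is a $\partial$-parallel annulus. The covering involution rotates about the lift of $t_1$, so it interchanges the two sides of this annulus. But one side is a solid torus and the other is a non-trivial knot exterior, a contradiction.

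So $B'$ lies in a chamber. We can isotop $S'$ off the summing disk into $\Sigma^\circ\times[0,1]$. The projection $(S',\partial S')\to(\Sigma^\circ,\partial\Sigma^\circ)$ is $\pi_1$-injective and $\chi(S')<0$, so it is homotopic as a map of pairs to a covering [6, Theorem 13.1]. It has degree $\pm1$ on each boundary circle and hence extends to a covering $S^2\to\Sigma$. This contradicts $\chi(\Sigma)<0$.

(2) We may replace the cores by compact submanifolds. Let $\widehat X$ be the irreducible summand from the proof of Lemma 2.4, and put $Q'=B'\cap X$. Choose a sphere system $\mathcal S'$ in $H'=\operatorname{Cl}(X-Q')$ such that $H'(\mathcal S')$ is irreducible, where the distinguished boundary component is the one containing $S'$. Then $X(\mathcal S')=H'(\mathcal S')\cup Q'$ is irreducible, and $S'$ is incompressible in it. By Lemma 1.2 it is homeomorphic to $\widehat X$ rel $\partial_0X$. This re-embeds $B'$ as an essential ball in a stack with irreducible cores and the same labels, preserving any orientation. Apply (1). ∎

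**Theorem 5.2.** *Let $h:M\to M'$ be a homeomorphism between exteriors of walled systems, with $h(E_i)=E'_j$. Then all but finitely many labels of $\rho_i$ occur on $\rho'_j$. Every self-homeomorphism of $M$ preserves each boundary plane and, if $M$ is orientable, preserves orientation.*

*Proof.* Delete all other planes and extend $h$ over the remaining ray. Choose cuts $F$ and $F'$ with $V(F')\subseteq h(V(F))$. For all but finitely many $v$ we have $h(Q_v)\subseteq\operatorname{Int}V(F')$. The surface $h(S_v)$ is incompressible there, since it is incompressible in $h(V(F))$. So $h(B_v)$ is essential in a stack, and Lemma 5.1(2) gives the first assertion.

If $M=M'$, then $i=j$, since no label is repeated. If $M$ is also oriented, then Lemma 5.1(2) gives an orientation preserving homeomorphism of tangles $h(B_v)\to B_v$. By Lemma 1.4(1), $h$ preserves orientation. ∎

**Lemma 5.3.** *Let $(Y,\rho)$ be a stack with distinct labels whose cores are handlebodies. Let $Y_0$ be $Y$ itself or a stack from which $Y$ is obtained by gluing on further stacks. Let $g:Y_0\to Y$ be an embedding with $g^{-1}(\rho)=\rho\cap Y_0$ which respects exteriors and preserves the colors and directions of the arcs. Assume that the balls $g(B_v)$, $v\in Y_0$, are essential.*

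1. *After an isotopy of $X$ fixed on $F_-\cup F_+$, the map $g$ is the identity on the part of $X$ between the first and last walls of $Y_0$.*
2. *If $Y_0=Y$ and $g$ is a homeomorphism which is the identity on $F_-\cup F_+$, then $g|X$ is isotopic to the identity rel $F_-\cup F_+$.*

*Proof.* Only vertices and walls of $Y_0$ are considered. By Lemma 5.1(1) we may assume that $g(Q_v)=Q_v$ for each $v$. The four circles of $\partial S_v$ occur in a definite order along one arc of $\rho$, so $g$ preserves each of them. By Lemma 1.4(4) we may assume that $g$ is the identity on each $Q_v$.

For each edge $\epsilon$ of a net, $g$ now acts on the annulus of $\partial X$ about $\epsilon$ as the $k_\epsilon$th power of a Dehn twist. Let $\phi$ and $\phi'$ be the faces adjacent to $\epsilon$, regarded as proper two-sided surfaces in $H=\operatorname{Cl}(X-\bigcup Q_v)$. Let $c$ be the boundary circle of $\phi$ which runs along the net. By (N1), $\epsilon$ is the only edge common to $\phi$ and $\phi'$, so $g(c)$ has intersection number $\pm k_\epsilon$ with $\phi'$. But $g(\phi)$ shows that $g(c)$ is null-homotopic in $H$ or homotopic to a meridian of another color. In either case the intersection number is zero. So every $k_\epsilon$ vanishes, and we may assume that $g$ is the identity on these annuli.

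Thus $g(\phi)$ and $\phi$ have the same boundary along the net, for every face $\phi$. Regard them as disks with at most one puncture, in general position. An innermost circle of intersection of the faces with their images gives a sphere with at most two punctures, which is trivial by Lemma 2.2. Its ball contains no $B_v$ and therefore misses the nets. Pushing across such balls removes all interior intersections. Then each sphere $g(\phi)\cup\phi$ is trivial, and further pushes give $g(\phi)=\phi$.

We can now make $g$ the identity on each face. For a pierced face this may require rotating the meridian at the puncture, which is allowed. Since $g$ is the identity on the $Q_v$, it preserves the sides of the walls. So we may assume that it is the identity near the walls.

Then $g$ preserves each chamber exterior $C=(\Sigma^\circ\times[0,1])\,\natural\,D$ between consecutive walls and is the identity on its two sides. In case (2) this also holds for the first and last chambers. On a component of $\partial\Sigma^\circ\times[0,1]$ with meridian $\mu$, the map is the $k$th power of a Dehn twist. Every loop in $\Sigma^\circ$ has a copy on each side of $C$, and both copies are fixed. Applying $g$ to the product homotopy between them and retracting $C$ to $\Sigma^\circ$ shows that $\mu^k$ is central in $\pi_1(\Sigma^\circ)$. Hence $k=0$, and we may assume that $g$ is the identity on $\partial C$. Since $C$ is a handlebody, $g|C$ is isotopic to the identity rel $\partial C$. ∎

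**Theorem 5.4.** *Every self-homeomorphism $h$ of $M$ is isotopic to one which is the identity on a neighborhood of each isolated marked end.*

*Proof.* The isolated marked ends have disjoint, locally finite neighborhoods. So it suffices to treat one such end $e$ by an isotopy supported in a given neighborhood. By Theorem 5.2, $h$ preserves each plane and hence fixes $e$.

Let $F$ be a cut at $e$. Delete the planes at $e$ which miss $F$, and use the notation of Lemma 2.5(1). Put $V_k=\bigcup_{j\ge k}X_j$. Choose $m>1$ with $V_m\subseteq h(V_1)$, and then $n>m$ with $h(V_n)\subseteq\operatorname{Int}V_m$. As in Theorem 5.2, Lemma 5.3(1) applies to
$$h:X_n\cup X_{n+1}\to X_m\cup\dots\cup X_r$$
for large $r$. Thus an isotopy with compact support in $\operatorname{Int}V(F)$ makes $h$ the identity on the cut $X_n\cap X_{n+1}$. This isotopy extends by the identity over the deleted planes.

By Lemma 1.1(3), after passing to tails inside $V(F)$, this cut corresponds to one of the surfaces $\operatorname{Fr}U_q$. Repeat the argument, starting with a later one of these surfaces which lies beyond the support of the isotopy. We obtain nested cuts $F^1,F^2,\dots$ converging to $e$, and isotopies with disjoint, locally finite supports, after which $h$ is the identity on every $F^k$.

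The region between $F^k$ and $F^{k+1}$ is then invariant. As in Lemma 2.5(3), it is a stack exterior whose top consists of $F^{k+1}$ and finitely many disks in distinct planes. Make $h$ the identity on these disks by the Alexander trick, and apply Lemma 5.3(2) in each region. ∎

Let $\operatorname{Mod}(M)$ be the group of all self-homeomorphisms of $M$ modulo isotopy. Let $\operatorname{Mod}_c(U)$ be the group of compactly supported self-homeomorphisms of $U$ modulo compactly supported isotopy.

**Corollary 5.5.** *If $U$ has finitely many ends, all marked, then extension by the identity gives an isomorphism $\operatorname{Mod}_c(U)\to\operatorname{Mod}(M)$.*

*Proof.* By Theorem 5.4 every class has a compactly supported representative. By the Alexander trick in the boundary planes and uniqueness of collars, it has one supported in a compact subset of $\operatorname{int}M$. So the map is onto.

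Suppose $h$ has compact support in $\operatorname{int}M$ and $h_t$ is an isotopy of $M$ from the identity to $h$. Delete all but one plane at each end. Choose a cut at each end so that the compact region $C$ which they bound contains the support of $h$. By isotopy extension there is a compactly supported isotopy $g_t$ which starts at the identity and agrees with $h_t$ on $C$. Then $h^{-1}g_1$ is supported in finitely many stack exteriors and is the identity on their tops and bottoms. By Lemma 5.3(2), $h$ is isotopic to $g_1$, and so to the identity, with compact support.

On the boundary this isotopy is a loop of homeomorphisms supported in finitely many disks. The Alexander trick contracts this loop. Using the contraction on a collar gives an isotopy with compact support in $\operatorname{int}M$. ∎

## 6. Attaching Boundary Planes

Let $\varepsilon_1(U)$ be the set of ends having no $\mathbf P^2$-irreducible neighborhood, and $\varepsilon_2(U)$ the set of ends having no end-irreducible neighborhood. We use the following observation.

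**(∗)** Let $Y$ be a connected 3-dimensional submanifold of $U$ which is closed as a subset and has compact frontier. If no end of $Y$ lies in $\varepsilon_1(U)$, then $W=\operatorname{Cl}(Y-Y')$ is $\mathbf P^2$-irreducible for every sufficiently large compact connected submanifold $Y'\subseteq Y$. The same holds for $\varepsilon_2(U)$ and end-irreducibility.

To see this, cover the ends of $Y$ by finitely many neighborhoods $N$ with the given property. Take $Y'$ so large that it contains a collar on $\operatorname{Fr}Y$ and each component of $W$ lies in the interior of some $N$. A ball in $N$ bounded by a sphere in $W$ misses the connected set $U-W$, which contains $\operatorname{Fr}N$. A null-homotopy in $N$ of a loop in $W$ stays in $W$ if it misses $\operatorname{Fr}W$.

**Lemma 6.1.** *Let $I$ be non-empty and countable, let $f:I\to\varepsilon(U)$, and let $\mathcal L$ be an infinite set of labels. There is a walled system of type $f$ with labels in $\mathcal L$. It can be chosen so that, at each marked end which is not an accumulation point of $\varepsilon_1(U)$, all but finitely many cores are $\mathbf P^2$-irreducible, and likewise for $\varepsilon_2(U)$ and end-irreducibility.*

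*Proof.* Fix $e\in f(I)$. Take a nested basis of neighborhoods of $e$ with connected complements. By drilling out arcs, make their frontiers disjoint, connected and of negative Euler characteristic. If $e$ is isolated, let them contain no other end.

Let $Y$ be the region between consecutive frontiers $\Sigma_-$ and $\Sigma_+$. It is connected. Choose a compact connected submanifold $Y'\subseteq Y$ containing a collar on $\partial Y$, with $Y'=Y$ if $Y$ is compact. Take it large enough for whichever parts of (∗) apply, and put $W=\operatorname{Cl}(Y-Y')$. If $U$ is irreducible then so is $W$, because $U-W$ is connected and unbounded.

Take a Heegaard splitting $Y'=A_-\cup A_+$ in which $A_+$ is a collar on $\Sigma_+$ with 1-handles attached, and $A_-$ is a collar on the rest of $\partial Y'$ with 1-handles attached. Enclose the feet of the 1-handles on each collar of $\Sigma_\pm$ in a single disk. This exhibits $A_+$ as a chamber whose core is a handlebody. It exhibits $A_-\cup W$ as a chamber whose core consists of $W$, a ball and 1-handles. Thus a neighborhood of $e$ is a row of chambers with cores of the required kinds, separated by surfaces $\Phi_1,\Phi_2,\dots$.

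Let $U_n$ be the neighborhood of $e$ bounded by $\Phi_n$. Thicken $\Phi_n$ to $\Phi_n\times[-n-1,n+1]$, with $\Phi_n$ at level $0$. Number the elements of $f^{-1}(e)$ as $1,2,\dots$. For each such $i\le n$, make $\Phi_n\times\{i\}$ and $\Phi_n\times\{-i\}$ walls of color $i$, with nets having sufficiently many faces.

The $i$th ray begins in $\Phi_i\times\{-i-1\}$. It crosses each subsequent chamber in a vertical arc, traverses the nets of color $i$, and pierces the walls of other colors as prescribed in Section 2. Between consecutive integer levels of a thickened surface we join the prescribed points by disjoint monotone arcs, which are vertical for a suitable product structure. Forgetting a color only merges chambers with adjacent products. So the conditions on rays at $e$ hold.

These rays lie in the union $Z_e$ of the thickened surfaces and the product parts of the chambers. This is a closed set converging to $e$. Enumerate the marked ends $e_1,e_2,\dots$, and take an exhaustion $\{K_j\}$ of $U$. Carry out the construction for $e_j$ in a neighborhood missing
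$$K_j\cup Z_{e_1}\cup\dots\cup Z_{e_{j-1}}.$$
The $Z_e$ are then disjoint and locally finite, which gives the conditions on rays at other ends. Finally, give the countably many vertices distinct labels from $\mathcal L$. ∎

**Theorem 6.2.** *Let $U$ be a connected open 3-manifold, $I$ a non-empty countable set, and $f:I\to\varepsilon(U)$ any function. There are attachments $M^s$, $s\in\mathbf R$, of type $f$ such that, for every $s$ and every non-empty $J\subseteq I$, the following hold.*

1. *$M^s_J$ is not almost compact. It is anannular at infinity if $U$ is irreducible or the ends in $f(J)$ are isolated.*
2. *Every end-proper map $S^1\times[0,\infty)\to M^s_J$ converging to an end in $f(J)$ is null-homotopic.*
3. *If $U$ is irreducible, then every proper plane converging to an end in $f(J)$ is trivial or $\partial$-parallel, and every proper surface whose components are partial planes lies in a collar on $\partial M^s_J$.*
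4. *Every self-homeomorphism of $M^s_J$ preserves each boundary plane and any orientation. It is isotopic to one which is the identity near each isolated end in $f(J)$.*
5. *If $U$ has finitely many ends and $f|J$ is onto, then $\operatorname{Mod}(M^s_J)\cong\operatorname{Mod}_c(U)$. For $U=\mathbf R^3$ this group is trivial.*
6. *$M^s_J$ is homeomorphic to $M^{s'}_{J'}$ only if $s=s'$ and $J=J'$.*

*Proof.* Index the labels by $\mathbf Q$. Let $\mathcal L_s$ correspond to a sequence of distinct rationals converging to $s$, so that $\mathcal L_s\cap\mathcal L_{s'}$ is finite for $s\ne s'$. Let $M^s$ be the exterior of the system given by Lemma 6.1 for $\mathcal L_s$.

Each $M^s_J$ is the exterior of a walled system. So (1)–(5) follow from Lemma 2.6, Theorems 3.1, 3.3, 4.2, 5.2 and 5.4, Corollary 5.5, and the Alexander trick. If a homeomorphism $M^s_J\to M^{s'}_{J'}$ takes $E_i$ to $E_j$, then Theorem 5.2 gives $s=s'$ and $i=j$. This proves (6). ∎

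The next theorem shows that no attachment of the same type does better.

**Theorem 6.3.** *Let $M=M^s_J$ be as constructed above. For each property below the following are equivalent: $M$ has the property; some attachment of type $f|J$ has it; the stated condition holds.*

1. *Totally acylindrical: every proper incompressible cylinder in $U$ has an end converging to a point of $f(J)$.*
2. *Aplanar, or strongly aplanar: $U$ is irreducible, and every non-trivial proper plane in $U$ converges to a point of $f(J)$.*
3. *Eventually $\mathbf P^2$-irreducible: $\varepsilon_1(U)$ is a finite subset of $f(J)$.*
4. *Eventually end-irreducible, assuming that $U$ is irreducible or $J$ is finite: $J$ is finite and $\varepsilon_2(U)\subseteq f(J)$.*

*Proof.* In each case we show that the condition is sufficient for $M$ and necessary for an arbitrary attachment $M'$ of type $f|J$. Regard both as exteriors of ray systems in $U$. A proper plane or cylinder in $U$ whose ends converge to unmarked ends meets each ray in a compact set. By passing to tails we may therefore assume that it lies in $\operatorname{int}M'$.

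(1) The last remark gives necessity. Conversely, a proper incompressible cylinder in $M$ is also one in $\operatorname{int}M=U$, so one of its ends converges to a marked end. By Theorem 6.2(2) its core is null-homotopic. Hence it is two-sided and compressible, a contradiction.

(2) For sufficiency, by Theorem 6.2(3), we need only consider a plane $P\subseteq M$ converging to an unmarked end $e$. It bounds a halfspace in $U$, which converges to $e$ and so contains none of the rays. Thus $P$ is trivial in $M$.

Suppose $M'$ is aplanar. A non-trivial plane in $U$ converging to an unmarked end would give a plane in $M'$ which is neither trivial nor $\partial$-parallel. It remains to exclude a sphere $S\subseteq\operatorname{int}M'$ bounding no ball. Choose an end-proper ray leaving $S$, and let $P$ be the plane in the frontier of a regular neighborhood of their union. If $S$ does not separate, then neither does $P$, which is impossible.

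So $S$ separates. Let $A$ be the side containing the ray, capped off with a ball. One side of $P$ contains $S$ and is reducible. The other is the exterior of a ray in $A$, and it must be $\mathbf R^2\times[0,\infty)$ or $\mathbf R^2\times[0,1]$. Deleting $P$ shows that $A$ is $\mathbf R^3$ or $\mathbf R^2\times[0,\infty)$. But each of these contains a ray whose exterior is not almost compact, by [4] and [16, Example 1]. Choosing that ray gives a contradiction.

(3) Suppose $M'-L$ is $\mathbf P^2$-irreducible. We may assume that $L\neq\emptyset$, by adding a boundary point. Forget the rays whose planes miss $L$, so that finitely many remain. Any end other than theirs has a neighborhood $N$ with connected complement which misses them and $L$. A ball in $M'-L$ bounded by a sphere in $N$ cannot contain $U-N$. So $N$ is $\mathbf P^2$-irreducible, and the condition is necessary.

Conversely, for each $e\in\varepsilon_1(U)$ choose one of its neighborhoods $U_n$ whose frontier is crossed by a ray. Take them disjoint, and so small that their cores are $\mathbf P^2$-irreducible. By Lemma 2.4 the corresponding $V(F)$ are $\mathbf P^2$-irreducible. Apply (∗) to the closure $Y$ of the complement of these neighborhoods, with $Y'$ containing the initial segments of the rays which cross $\operatorname{Fr}Y$. Replace the other rays by tails missing $Y'$. Each component of $M-Y'$ then has the same interior, up to homeomorphism, as some $V(F)$ or some component of $W$. So $M-Y'$ is $\mathbf P^2$-irreducible.

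(4) First suppose that $U$ is irreducible and $J$ is infinite. Given a compact set $L\subseteq M'$, take a plane $E$ missing $L$ and a proper arc $\alpha$ from $E$ to another plane. Circles in $E$ surrounding $\alpha\cap E$ can be taken arbitrarily far out, and they are null-homotopic in $M'-L$. If one were null-homotopic in $M'-\alpha$, then it would bound a proper disk there. This disk would cut off a ball containing just one end of $\alpha$, which is impossible. So $M'$ is not eventually end-irreducible.

Now let $J$ be finite. Small neighborhoods of unmarked ends lie in $M'$, so the condition is necessary. For the converse choose disjoint neighborhoods $U_n$ of the marked ends, so small that all rays cross their frontiers and all their cores are end-irreducible. By (∗) it suffices to show that each corresponding $V(F)$ is end-irreducible.

In the notation of Lemma 2.5(1), a compact set $K$ lies in the interior in $V(F)$ of some $X_1\cup\dots\cup X_k$. A sufficiently distant loop lies either in $\bigcup_{j>k}X_j$ or far out in one of the finitely many cores of $X_1\cup\dots\cup X_k$. All these sets are $\pi_1$-injective in $V(F)$. The first misses $K$ and the others are end-irreducible. So if the loop is null-homotopic in $V(F)$, then it is null-homotopic in $V(F)-K$. ∎

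When $I$ is finite and $f|J$ is onto, every condition in Theorem 6.3 other than the irreducibility of $U$ holds automatically. This recovers Theorems 6.1, 6.5 and 6.8 of [12]. In general we find that $U$ has a strongly aplanar attachment if and only if it is irreducible and only countably many of its ends are limits of non-trivial planes.

**Theorem 6.4.** *Let $\mathcal E$ be a non-empty, compact, totally disconnected, metrizable space.*

1. *If $\mathcal E$ is countable, then every irreducible $U$ with $\varepsilon(U)\cong\mathcal E$ has, for each surjective $f$, continuum many attachments of type $f$ which are strongly aplanar, totally acylindrical and anannular at infinity.*
2. *If $\mathcal E$ is uncountable, then there is an irreducible connected open set $U\subseteq S^3$ with $\varepsilon(U)\cong\mathcal E$ which has no aplanar attachment and no totally acylindrical attachment.*

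*Proof.* Part (1) follows from Theorems 6.2 and 6.3.

For (2), embed $\mathcal E$ in $[0,1]$. Let $H\subseteq S^3$ be an annulus whose boundary circles have linking number $\pm1$, and let $b$ be one of these circles. Let $H\times[0,1]$ be a thickening, and let $\delta$ be the interior of a disk in $\operatorname{int}H$. Put
$$U=S^3-(H-\delta)\times\mathcal E.$$
For each interval $[x,y]$ meeting $\mathcal E$ in a clopen set, a thin neighborhood of $(H-\delta)\times[x,y]$ has connected intersection with $U$. Hence $U$ is connected and $\varepsilon(U)=\mathcal E$. Any two of the circles $b\times\{z\}$ are linked. So the deleted set lies on one side of any sphere in $U$, and $U$ is irreducible.

For $z\in\mathcal E$, the set $\delta\times\{z\}$ is a proper plane converging to $z$. A loop which runs through $\delta\times[0,1]$ and returns outside $H\times[0,1]$ crosses it once, so it is non-trivial. For $z<z'$ in $\mathcal E$, push $b\times(z,z')$ off $H\times[0,1]$, keeping its limiting circles fixed. This gives a proper cylinder with ends $z$ and $z'$. Its core links $b\times\{z\}$, so it is incompressible. An attachment marks only countably many ends, so conditions (1) and (2) of Theorem 6.3 both fail. ∎

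The word "isolated" cannot be removed from Theorem 6.2(4). Let $U=\Sigma\times S^1$, where $\Sigma$ is an orientable surface with distinct non-planar ends $e_k$ converging to $e$. Given any ray system, choose disjoint non-separating vertical tori $T_k$ near $e_k$ and converging to $e$, such that $T_k$ misses those of the first $k$ rays which do not converge to $e_k$. Each ray meets $\bigcup T_k$ in a compact set, so after passing to tails these tori lie in the exterior. Twisting along all of them in the $S^1$ direction changes homology classes of loops in every neighborhood of $e$.

## Appendix: Rigid Tangles

*Proof of Lemma 1.4.* Consider the non-trivial twist knots other than the trefoil and the figure eight knot, one from each mirror pair. As recalled in [12, Section 6], their exteriors are hyperbolic and pairwise non-homeomorphic and have no orientation reversing self-homeomorphisms. These knots are 2-bridge, hence strongly invertible. Let $\widetilde B$ be one of the exteriors and $\tau$ a strong inversion. Then $B=\widetilde B/\tau$ is a ball, the branch set $t$ consists of two arcs, and $\tau$ acts on $H_1(\partial\widetilde B)$ by $-1$. A large curve lifts to two essential curves. Homeomorphisms of tangles lift to the double covers, so the tangles are distinct and (1) holds.

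(2) A sphere in $B$ has an even number of punctures. If it has none, it bounds a ball missing $t$. If it has two, then the preimage of its ball is a ball, and the enclosed arc is unknotted by Waldhausen's theorem on involutions of $S^3$ [18]. A disk with large boundary also has an even number of punctures, and an unpunctured one would lift to a compressing disk for $\partial\widetilde B$.

(3) The preimage of the surface consists of two incompressible annuli, one incompressible annulus, or a torus. The torus is incompressible by the equivariant loop theorem [8]. So each component is $\partial$-parallel, and the side on which the parallelism lies is unique.

In the first case $\tau$ interchanges the two parallelisms. They cannot be nested, so they are disjoint and each embeds in $B$. In the other cases the parallelism is invariant. A finite group acting on $F\times[0,1]$ and preserving $F\times\{0,1\}$, where $F$ is a compact surface other than $S^2$ or $\mathbf P^2$, preserves a product structure [7, Theorem 8.1]. The quotient is therefore the required product.

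(4) We first show that $Q$ contains no incompressible torus $T$. Suppose the preimage of $T$ is compressible in $\widetilde B$. Then [8] gives a compressing disk for $T$ in $B$ with one puncture. Surgery along it shows that $T$ bounds the exterior of an arc cut off by a twice punctured sphere. By (2) this is a solid torus, a contradiction.

So the preimage is incompressible, hence $\partial$-parallel. An involution cannot interchange nested collars, so the preimage is a single torus. On it $\tau$ acts freely and preserves orientation, and so acts trivially on homology. This contradicts its action on $H_1(\partial\widetilde B)$.

By (2), $Q$ is irreducible and $S$ is incompressible. Consider an incompressible annulus in $Q$ with boundary missing $\partial S$. Each boundary circle is large or a meridian. If both are meridians, it is $\partial$-parallel by (2). If both are large, it is $\partial$-parallel by (3). The mixed case is excluded by (2).

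Thus $Q$, pared along the two annuli about $t$, is acylindrical. By Thurston's hyperbolization theorem [10], $B-t$ has a complete hyperbolic metric of finite volume with totally geodesic boundary. By Mostow–Prasad rigidity applied to the double [15], and Waldhausen's theorem that homotopic homeomorphisms are isotopic [17], the given homeomorphism is isotopic to an isometry. This isometry preserves orientation by (1), and it fixes each of the four punctures of the boundary sphere. A conformal automorphism of $S^2$ with four fixed points is the identity. So the isometry is the identity on the boundary, and hence everywhere. ∎
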